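# Topological charges, glueball spectrum and confinement in backreacted holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black holes can be sorted into topological classes by counting, with signs, the solutions that exist at a given temperature. In the soft-wall model, which neglects backreaction, the confinement scale was recently found to change the class from $W^{1+}$ to $W^{0-}$ at any chemical potential $\mu$. It was asked whether $W^{0-}$ is a general signature of confinement. We answer this question for fully backreacted Einstein-Maxwell-dilaton models of the improved holographic QCD type. At $\mu=0$ the class is $W^{0-}$ if and only if the tensor glueball spectrum is discrete. This property neither implies nor follows from the area law. For asymptotically exponential couplings we then obtain the total charge in the whole $(T,\mu)$ plane. It jumps from $0$ to $1$ at arbitrarily small $\mu$ when the exponent of the gauge coupling lies inside an explicit window, and it stays $0$ outside. Inside the window, which includes minimal coupling in improved holographic QCD, black holes exist at every temperature and every $\mu\neq0$.

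## I. Introduction

Gauge/gravity duality turns deconfinement into a Hawking-Page (HP) transition, in which a black hole (BH) replaces a horizonless geometry as the dominant saddle [1,2]. With a flat boundary, such a transition requires an energy scale. The soft-wall model supplies it through a dilaton profile fixed by hand [3,4]. In improved holographic QCD (IHQCD), the dilaton solves its own field equation and backreacts on the metric [5,6].

A separate line of work, based on Duan's $\phi$-mapping theory [7], treats BHs as topological defects [8]. From the off-shell free energy $\mathcal F=E-\bar TS$ one builds the vector field

$$\vec v=\Big(\frac{\partial\mathcal F}{\partial r_h},\,-\frac{\cot\Theta}{\sin\Theta}\Big),\qquad \frac{\partial\mathcal F}{\partial r_h}=(T-\bar T)\frac{\partial S}{\partial r_h},\tag{1}$$

where $T$ is the Hawking temperature, $\bar T$ is the temperature of the ensemble and $0<\Theta<\pi$. If the entropy grows with the horizon radius $r_h$, the zeros of $\vec v$ are the BHs with $T=\bar T$, and their winding numbers are $\operatorname{sign}(dT/dr_h)$. The total charge $W$ is the sum of these numbers. Two of the four classes of Ref. [9] concern us, and in both $T\to\infty$ for large BHs. In the class $W^{1+}$ the smallest BHs have $T\to0$, so $W=1$. In the class $W^{0-}$ they have $T\to\infty$, so $W=0$.

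Braga and Cunha [10] found that the soft wall moves planar AdS black holes from $W^{1+}$ to $W^{0-}$, at zero and at finite chemical potential. They asked whether $W^{0-}$ also signals confinement in Einstein-dilaton models. Their calculation does not settle this, since it omits backreaction and its second defect is a zero of $\partial S/\partial r_h$ rather than a solution with $T=\bar T$.

Part of the answer is known. For potentials growing as $e^{\delta\phi}\phi^P$, Gürsoy, Kiritsis, Mazzanti and Nitti [6] showed that an HP transition occurs exactly when the vacuum confines. The neutral class of those models can be read from their results. Charmousis et al. [11] obtained charged solutions for purely exponential couplings and studied their stability, assuming an AdS completion. A cold branch that appears at any $\mu\ne0$ was seen in Ref. [12], in a model whose potential is reconstructed from a prescribed metric. Topological charges have also been computed for explicit dilatonic solutions [13,14].

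In this work we fix the action and count all of its planar BHs without solving for them. In Sec. II we express $W$ as a Brouwer degree, in the spirit of Anderson's count of Einstein metrics with a given boundary [15]. In Sec. III we show that the neutral class is $W^{0-}$ precisely when the tensor spectrum is discrete, with no assumed asymptotic form for the potential. We also give a model in this class whose string tension vanishes. In Sec. IV we take a potential $V\sim e^{\delta_\infty\phi}$ and a gauge coupling $Z\sim e^{\gamma_\infty\phi}$ in $n+2$ bulk dimensions. We show that a model in the class $W^{0-}$ passes to $W^{1+}$ at every $\mu\neq0$ if

$$-\frac{2}{n\delta_\infty}<\gamma_\infty<(n-1)\delta_\infty-\sqrt{n^2\delta_\infty^2-2n},\tag{2}$$

and keeps $W=0$ outside this window. Our conclusions are in Sec. V, and two appendices prove the estimates used in the text.

## II. Topological charge of BH-AdS spaces with a backreacting dilaton

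### A. Action and field equations

For $n\ge2$, consider

$$\mathcal I=\frac1{2\kappa^2}\int d^{n+2}x\sqrt{-g}\Big(\mathcal R-\frac12(\partial\phi)^2+V(\phi)-\frac14Z(\phi)F^2\Big),\tag{3}$$

with $V$ and $Z$ smooth and positive on the real line. Define $\delta=V'/V$, $\gamma=Z'/Z$ and $\eta=\gamma+\delta$. We make two assumptions throughout.

**(H1)** As $\phi\to-\infty$, $V\to n(n+1)$ and $Z\to1$. The ratio $\delta'/\delta$ is bounded for $\phi\le0$, and $\gamma$ is bounded everywhere.

**(H2)** $0<\delta\le\bar\delta$, where $m\equiv n+1-n\bar\delta^2/2>0$. Also $\liminf_{\phi\to\infty}\delta>0$.

The first includes the asymptotically free ultraviolet of IHQCD. The condition $m>0$ is Gubser's bound [16], imposed at every $\phi$.

We use the ansatz

$$ds^2=-r^2f\,dt^2+\frac{\sigma^2dr^2}{r^2f}+r^2d\vec x_n^{\,2},\qquad A=A_t\,dt,\tag{4}$$

with $f=A_t=0$ at the horizon and $\mu=A_t(\infty)$. A dot denotes $d/du$, where $u=\ln r$. With $\rho$ proportional to the charge density, let

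$$p=-\dot\phi,\quad M=\frac{r^{n+1}f}{\sigma},\quad I=\int_{u_h}^u\sigma r^{n+1}V\,du,\quad B=\frac{\rho A_t}2,\quad q=\frac{\rho^2}{2ZVr^{2n}}.\tag{5}$$

The field equations, integrated from the horizon, read

$$\dot A_t=\frac{\rho\,\sigma}{Zr^{n-1}},\qquad\frac{\dot\sigma}\sigma=\frac{p^2}{2n},\qquad nM=I-B,\qquad Mp=\int_{u_h}^u(\delta\,dI+\gamma\,dB).\tag{6}$$

In particular $\dot B=q\dot I$. It is convenient to introduce

$$j=\frac{\dot f}f,\qquad b=\frac BM,\qquad k=\frac{\dot B}M,\qquad y=\frac M{\dot I}=\frac f{\sigma^2V},\qquad N=\frac{\dot M}M,\tag{7}$$

which obey

$$N=N_0(p)+j=\frac{1-q}{ny},\qquad N_0(p)\equiv n+1-\frac{p^2}{2n},\qquad \frac1y=nN+k,\qquad q=ky.\tag{8}$$

Differentiating $Mj=\dot M-MN_0(p)$ with the help of (6) gives $2\dot B$. This is the usual radially conserved charge [17]. Evaluating it at the horizon, one finds

$$Mj=C+2B,\qquad C=4\pi Tr_h^n,\qquad 4\pi nT=r_hV_h\sigma_h(1-q_h).\tag{9}$$

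The variables $(\phi,p,j,k)$ form a closed system,

$$\dot p=(n\delta-p)N+\eta k,\qquad \dot j=2k-jN,\qquad\dot k=k\Big(\frac{p^2}n+\gamma p-2n-j\Big),\tag{10}$$

and we also have

$$\dot q=q(\eta p-2n),\qquad \dot y=\frac{1-q}n-y\Big(n+1+\frac{p^2}{2n}-\delta p\Big).\tag{11}$$

Below, $K$ denotes positive constants that may depend on the model and on bounds fixed in the argument, but not on the BH. We write $X\asymp Y$ for $K^{-1}\le X/Y\le K$. The last bracket in (11) is at least $m$. Together with (6) and (9), this gives

$$0<y\le\frac1{nm},\qquad -Kb\le p\le n\bar\delta+Kb,\qquad 0\le2b\le j.\tag{12}$$

### B. The total charge as a degree

The vacuum has $f=1$ and $\rho=0$. It is described by functions $p_0(\phi)>0$ and $u_0(\phi)$, with $u_0'=-1/p_0$ and $u_0(0)=0$, constructed in Appendix A. It defines the local energy scale

$$\mathcal E(\phi)=e^{u_0(\phi)}\sqrt{V(\phi)}.\tag{13}$$

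Set $e_h=\operatorname{sign}(\rho)\sqrt{q_h}$. Each pair $(\phi_h,e_h)\in\mathbb R\times(-1,1)$ determines one local solution with a regular horizon, up to rescalings of $r$ and $t$, and this solution depends continuously on the pair [6,17]. We call it a BH if it extends to all $u>u_h$ with $\phi\to-\infty$ and $(p,j,k)\to0$. The rescalings are fixed by

$$f\to1,\qquad u-u_0(\phi)\to0\qquad(u\to\infty).$$

The second condition gives every BH the same $\Lambda_{QCD}$ as the vacuum.

Appendix A shows that the horizon data of BHs form an open set $\mathcal D$, on which $r_h$ and $\Psi=(T,\mu)$ are continuous. Orienting $\mathcal D$ by $(-\phi_h,e_h)$, we define

$$W(\bar T,\bar\mu)=\deg\big(\Psi,\mathcal D,(\bar T,\bar\mu)\big)\tag{14}$$

whenever $\Psi^{-1}(\bar T,\bar\mu)$ is compact. If the solutions with $\mu=\bar\mu$ form smooth curves, (14) is the signed number of times that $T$ crosses $\bar T$ along them. It is therefore the total charge of Refs. [8,9], with only true solutions counted as defects.

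We use three standard properties of the degree [18]. It depends only on a neighborhood of the solutions. It is constant along any path of target points whose preimage is compact, and more generally under homotopies with compact solution set. If it is nonzero, a solution exists.

Since $\mu$ has the sign of $e_h$, the second component of the homotopy $\big(T(\phi_h,se_h),\,s\mu+(1-s)e_h\big)$, $0\le s\le1$, vanishes only at $e_h=0$. Hence $W(\bar T,0)$ is the signed number of crossings of $\bar T$ by the neutral temperature, as $\phi_h$ decreases. Charge conjugation preserves $W$, so we take $\rho,\mu\ge0$ in all estimates.

### C. Thermal and charged regimes

By (9), $f$ is increasing. Fix a small $\varepsilon>0$, and let $u_*$ be the point where $f=1-\varepsilon$. A star denotes the value at this point. Appendix A establishes the following facts.

1. For $u\ge u_*$ one has $m/2\le N_0(p)\le N\le K$, $q<1$, $\sigma\asymp V^{-1/2}$ and $M\asymp r^{n+1}\sqrt V$.
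2. For each fixed $R$, the BHs with $\phi_*\ge-R$ satisfy $|u-u_0(\phi)|\le K$ for $u\ge u_*$.
3. If $\phi_*\to-\infty$, then $u_*\to\infty$.

The integral of $j$ over $u\ge u_*$ is the fixed number $|\ln(1-\varepsilon)|$. Since $j\le(C+\rho\mu)/M$ and $N\ge m/2$, it follows that $C+\rho\mu\ge M_*/K$. Also $C\le M_*j_*\le KM_*$. We call a BH *thermal* if $\rho\mu\le aM_*$ and *charged* otherwise, where $a$ is a small constant.

In the thermal case $C\asymp M_*$ and $B\le KaC$. Consider $X=M\dot I=r^{2n+2}fV$. Equations (6) and (9) give

$$\frac{dX}{dI}=(2n+2)M+C+2B-\delta Mp\ \ge\ C+\frac{2m}nI-KB\ \ge\ \frac C2$$

if $a$ is small enough. Thus $X\ge CI/2$. Using $M\le I/n$, we get $du=M\,dI/X\le2\,dI/(nC)$. Because $I_*=nM_*+B_*\le KC$, the distance $u_*-u_h$ is bounded. Therefore

$$\text{thermal:}\qquad r_h\asymp r_*,\qquad T\asymp r_*\sqrt{V_*}.\tag{15}$$

In the charged case, $q_*<1$ means $\rho^2<2Z_*V_*r_*^{2n}$, and so

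$$\text{charged:}\qquad \mu\ge K^{-1}\frac{r_*}{\sqrt{Z_*}}.\tag{16}$$

## III. Topological class of the neutral black holes

### A. Temperature and glueball spectrum

For $\rho=0$, Eq. (10) gives $0<p\le n\bar\delta$ and $N\ge m$. Then $j$ decays, $\phi\to-\infty$ and $p\to0$, so every $\phi_h$ yields a BH, as found in Ref. [6].

All these BHs are thermal, and (15) implies $0\le\phi_h-\phi_*\le K$. By fact 3, $T\to\infty$ as $\phi_h\to-\infty$. By fact 2,

$$T(\phi_h)\asymp\mathcal E(\phi_h)\qquad(\phi_h\ge0).\tag{17}$$

Thus $W(\bar T,0)=0$ if $T>\bar T$ for all large $\phi_h$, and $W(\bar T,0)=1$ if $T<\bar T$ for all large $\phi_h$. Otherwise the solutions are not compact and $W$ is undefined.

Let us compare this with the tensor glueballs, which solve $\Box\psi=0$ on the vacuum. Their squared masses form the spectrum of the Friedrichs operator with Rayleigh quotient

$$\omega^2[\psi]=\frac{\int M\dot\psi^2\,du}{\int M(\sigma/r)^2\psi^2\,du},\qquad \frac r\sigma\asymp\mathcal E.\tag{18}$$

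In the vacuum $m\le N\le n+1$. For compactly supported $\psi$,

$$m\int M\psi^2\le\int\dot M\psi^2=-2\int M\psi\dot\psi,$$

so the Cauchy-Schwarz inequality gives $\int M\dot\psi^2\ge\frac{m^2}4\int M\psi^2$. Hence $\omega[\psi]$ is at least $K^{-1}$ times the minimum of $\mathcal E$ on the support of $\psi$. Conversely, $\ln M$ and $\ln(r/\sigma)$ have bounded derivatives. A bump of unit width centered at any point therefore has $\omega[\psi]\le K\mathcal E$.

The bottom $\omega_{\rm ess}^2$ of the essential spectrum is the limit, as $\ell\to\infty$, of the infimum of (18) over functions supported in $|u|>\ell$ [19]. Since $\mathcal E\to\infty$ at the boundary, we obtain

$$\liminf_{\phi_h\to\infty}T\ \asymp\ \liminf_{\phi\to\infty}\mathcal E\ \asymp\ \omega_{\rm ess},\tag{19}$$

with the values $0$ and $\infty$ allowed. We conclude that, under (H1) and (H2) alone,

$$\boxed{\ \text{the neutral class is }W^{0-}\iff\text{the tensor spectrum is purely discrete.}\ }\tag{20}$$

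The same bounds show that the neutral BHs have a positive minimum temperature if and only if the tensor spectrum has a gap.

### B. Relation to the area law

Take $n=3$. The string-frame warp factor is $e^{2A_s}=r^2e^{\sqrt{2/3}\,\phi}$, and the string tension is proportional to its infimum [5,20]. Let $x=p_0/\sqrt6$. In the vacuum, $2\dot A_s=2-2x$ and $d\ln(r/\sigma)/du=1-x^2$. Hence, for $u\le0$,

$$\mathcal E\asymp e^{2A_s}\exp\int_u^0(1-x)^2\,du.\tag{21}$$

An area law therefore implies a minimum temperature, and $W=0$ at low temperature. If $e^{2A_s}\to\infty$ in the infrared, the class is $W^{0-}$.

The converse fails, because fluctuations of $x$ raise $\mathcal E$ without raising the tension. Choose

$$x(u)=0.95+0.5\sin u\qquad(u\le0).\tag{22}$$

By (10), this is the vacuum of the potential defined for $\phi\ge0$ by

$$\frac{3\delta}{\sqrt6}=x+\frac{\dot x}{4-x^2}.$$

The right side lies between $0.18$ and $1.72$, while (H2) only requires an upper bound below $2$. We extend $\delta$ to $\phi<0$ in any way consistent with (H1) and (H2). By the uniqueness shown in Appendix A, this does not change the vacuum for $\phi\ge0$.

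The averages of $x$ and $x^2$ are $0.95$ and $1.0275$, so

$$e^{2A_s}\asymp e^{-0.1|u|},\qquad\mathcal E\asymp e^{0.0275|u|}.$$

This model belongs to $W^{0-}$ and has a discrete spectrum, but its string tension is zero. It does not contradict Ref. [6], whose potentials have a limiting slope. A different mechanism for a gap without confinement was found in Ref. [21].

The area law does not imply $W^{0-}$ either. The choice $x=1$ for $u\le0$ is the known borderline linear-dilaton model [6,22]. Its tension is positive and $\mathcal E\asymp1$ in the infrared, so $W=0$ at low temperature and $W=1$ at high temperature.

## IV. The finite chemical potential case

### A. Overview

We now start from a model in the class $W^{0-}$ and add two assumptions.

**(H3)** As $\phi\to\infty$, $\mathcal E\to\infty$, and $\delta$ and $\gamma$ have limits $\delta_\infty$ and $\gamma_\infty$.

**(H4)** If $\eta_\infty=\gamma_\infty+\delta_\infty$ is positive, then $\eta>0$ for all $\phi$.

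The last condition holds for every nondecreasing $Z$, including $Z=1$. Since $p_0\to n\delta_\infty$, we have $u_0\simeq-\phi/(n\delta_\infty)$. Thus $\mathcal E\to\infty$ requires $\delta_\infty^2\ge2/n$, and it is automatic if the inequality is strict. The marginal value, which is the one used in IHQCD, is allowed.

Let $\gamma_-$ and $\gamma_+$ be the left and right sides of (2), and define

$$G(p)=-1+\delta_\infty p-\frac{p^2}{2n},\qquad p_\pm=n\delta_\infty\pm\sqrt{n^2\delta_\infty^2-2n}.\tag{23}$$

The numbers $p_\pm$ are the roots of $G$, with $p_+p_-=2n$. The condition $\gamma_\infty<\gamma_+$ is the same as $\eta_\infty<p_-$. We will show that, for $\gamma_\infty\neq\gamma_\pm$, the charge is defined at every $T>0$ and every $\mu$, and equals

$$\boxed{\ W(T,\mu)=\begin{cases}1,&\text{if }\gamma_-<\gamma_\infty<\gamma_+\text{ and }\mu\ne0,\\ 0,&\text{otherwise.}\end{cases}\ }\tag{24}$$

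Along the vacuum, for large $\phi$,

$$\ln\frac{r^2}Z=(\gamma_--\gamma_\infty)\phi+o(\phi),\qquad\ln(ZVr^{2n})=\Big(\eta_\infty-\frac2{\delta_\infty}\Big)\phi+o(\phi).\tag{25}$$

These relations suggest the meaning of the window. For $\gamma_\infty>\gamma_-$ the scale $r/\sqrt Z$ in (16) vanishes in the infrared, so any $\mu\ne0$ can backreact strongly on small BHs. If $q$ then settles to a constant, $p=2n/\eta_\infty$ and $T\sim r_h^{-G(p)}$, which tends to zero for $\gamma_\infty<\gamma_+$.

Both edges appear in the exponential models of Ref. [11]. The upper one is the stability boundary of their charged scaling solutions, and the lower one carries their exact four-dimensional solutions. The derivation below does not assume any scaling behavior.

### B. Loss of defects

The charge can change only if solutions leave every compact subset of $\mathcal D$. Consider a sequence of BHs with $\mu$ bounded and $T$ in a compact subset of $(0,\infty)$. If $\phi_*\to-\infty$, then fact 3 and Eqs. (15) and (16) force $T$ or $\mu$ to diverge. Hence $\phi_*\ge-R$ for some $R$.

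For any family with $\phi_*\ge-R$, facts 1 and 2 provide a constant $\bar u>u_*$ at which $\phi$ is bounded and $\sigma\asymp1$. With $L=\bar u-u_h$, Eq. (9) becomes

$$\ln T=-L+\ln V_h-\frac1{2n}\int_{u_h}^{\bar u}p^2du+\ln(1-q_h)+O(1).\tag{26}$$

Suppose that $r_h$ stays away from zero along the sequence, so that $L$ is bounded. The Cauchy-Schwarz inequality gives $\ln V_h\le K+K(\int p^2du)^{1/2}$. Since $T$ is bounded below, (26) then bounds $\int p^2du$ above and $1-q_h$ below. It follows that $\phi$ is bounded and $\sigma\asymp1$ on $[u_h,\bar u]$, and a subsequence of the horizon data converges in $\mathbb R\times(-1,1)$.

On the same interval $\rho$, $I$, $B$, $\dot B$ and $Mp$ are bounded, and $C\asymp1$. From $\dot f\ge\sigma Cr^{-n-1}$ we get $M\ge(u-u_h)/K$. Thus $(\phi,p,j,k)$ is uniformly bounded away from the horizon, and the limiting solution extends to $\bar u$. Beyond $\bar u$ the estimates of Appendix A are uniform, so the limit is a BH.

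Therefore, **at bounded $\mu$ and at $T$ bounded away from $0$ and $\infty$, compactness can fail only through $r_h\to0$.** We now examine this limit.

### C. Small black holes for $\gamma_\infty<\gamma_+$

Suppose first that $\phi_*$ and $\mu$ are bounded while $r_h\to0$. Then $r_*\asymp M_*\asymp1$. By (15) the BHs are eventually charged, so $\rho>aM_*/\mu$ is bounded below.

Choose $\delta_1>\delta_\infty$ and $\eta_1>\max(\eta_\infty,0)$, and let $G_1$ be $G$ with $\delta_\infty$ replaced by $\delta_1$. Because $\eta_\infty<p_-$, we can arrange that $2n/\eta_1$ exceeds the larger root of $G_1$. With $\Phi=\max(\phi_h-\phi(\bar u),0)$, we have

$$\ln V_h\le\delta_1\Phi+K,\qquad \ln(Z_hV_h)\le\eta_1\Phi+K,\qquad \int_{u_h}^{\bar u} p^2du\ge\frac{\Phi^2}L.$$

The condition $q_h<1$ and Eq. (26) then give, respectively,

$$\frac\Phi L\ge\frac{2n}{\eta_1}-\frac KL,\qquad\ln T\le L\,G_1\Big(\frac\Phi L\Big)+K.$$

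Beyond its larger root, $G_1$ is negative and decreasing. Hence

$$T\to0\quad\text{if }r_h\to0\text{ with }\phi_*\text{ and }\mu\text{ bounded.}\tag{27}$$

It remains to consider $\phi_*\to\infty$. Here the two sides of $\gamma_-$ behave differently.

For $\gamma_\infty<\gamma_-$, fact 2 together with (H3) and (25) shows that both $r_*\sqrt{V_*}$ and $r_*/\sqrt{Z_*}$ diverge. By (15) and (16),

$$\max(T,\mu)\to\infty\quad\text{if }\phi_*\to\infty\text{ and }\gamma_\infty<\gamma_-.\tag{28}$$

Inside the window, $\eta_\infty>\delta_\infty+\gamma_-\ge0$. Then (H4) applies, and $\phi$ decreases monotonically outward (Appendix B). In a region $\phi\ge\phi_a$, Eq. (6) gives

$$|p-n\delta_\infty-\eta_\infty b|\le\epsilon_a(1+b),$$

where $\epsilon_a\to0$ as $\phi_a\to\infty$. The condition $\gamma_\infty>\gamma_-$ makes both $2+n\gamma_\infty\delta_\infty$ and $2+\gamma_\infty\eta_\infty$ positive. Using $j\ge2b$, we can therefore fix $\phi_a$ and $c>0$ such that $2+\gamma p+j\ge c(1+b)$ in this region.

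The quantity $Y=ZA_t^2/(r^2f)$ vanishes at the horizon and obeys

$$\dot Y=4b-(2+\gamma p+j)\,Y.$$

It follows that $Y\le4/c$ wherever $\phi\ge\phi_a$.

Now fix $\phi_b\ge\phi_a$ and take $\phi_*>\phi_b$. We bound $A_t$ at $\phi=\phi_b$ through $Y$ and fact 2, and integrate the Maxwell equation from there to the boundary. The result is

$$\mu\le K\frac{e^{u_0(\phi_b)}}{\sqrt{Z(\phi_b)}}+K_b\,\rho,$$

where only $K_b$ depends on $\phi_b$. In the window $\eta_\infty<p_-\le2/\delta_\infty$, so (25) gives $\rho^2<2Z_*V_*r_*^{2n}\to0$ as $\phi_*\to\infty$. Again by (25), the first term is arbitrarily small for large $\phi_b$. Hence

$$\mu\to0\quad\text{if }\phi_*\to\infty\text{ and }\gamma_-<\gamma_\infty<\gamma_+.\tag{29}$$

### D. Small black holes for $\gamma_\infty>\gamma_+$

Here $\eta_\infty>p_->0$. For BHs with $\phi_*\ge-R$, Appendix B shows that $q\le K$, $1-q_h\asymp1$ and $p\asymp1$ on $[u_h,\bar u]$. It also shows that

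$$n\delta_\infty-o(1)\le p\le\max\Big(n\delta_\infty,\frac{2n}{\eta_\infty}\Big)+o(1)\qquad(\phi\to\infty),\tag{30}$$

uniformly in the BH. In particular, $r_h\to0$ is equivalent to $\phi_h\to\infty$, and a bounded range of $\phi$ occupies a bounded range of $u$. Equation (26) reads

$$\ln T=\int_{u_h}^{\bar u}\Big(-1+\delta p-\frac{p^2}{2n}\Big)du+O(1).$$

If $\delta_\infty^2>2/n$, both limits in (30) lie strictly between $p_-$ and $p_+$. The integrand is then bounded below by a positive constant at large $\phi$, so $T\to\infty$ as $r_h\to0$.

The marginal case $\delta_\infty^2=2/n$ needs a finer estimate. Now $\eta_\infty>2/\delta_\infty$, so (30) gives $p\to n\delta_\infty$. By (11), $\dot q/q$ is bounded below by a positive constant at large $\phi$. Since $q$ is bounded, there is a fixed region $\phi\ge\phi_a$ in which

$$q\le\frac1{8n},\qquad\int q\,du\le K,\qquad N_0(p)\ge \frac m2.$$

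There, (8) and (10) give $k\le2nNq$ and $\dot j\le N(4nq-j)$. While $j\ge1$ this implies $\dot j\le-j^2/2$, so $j\le1$ for $u\ge u_h+2$. From that point on, $k\le Kq$ and $\dot j\le Kq-mj/2$. Hence $\int(j+k)\,du\le K$ over the rest of the region.

Inequality (A5) now yields $\int_{u_h}^{\bar u}|p-p_0|\,du\le K$. The terms $L=\int d\phi/p$ and $\int p^2du=\int p\,d\phi$ in (26) thus differ from their vacuum values by bounded amounts. Those values are $-u_0(\phi_h)$ and $n\ln V_h$, up to bounded terms. Therefore $T\asymp\mathcal E(\phi_h)$, which diverges by (H3).

In both cases,

$$T\ge K^{-1},\quad\text{and}\quad T\to\infty\text{ as }r_h\to0,\qquad\text{if }\phi_*\ge-R.\tag{31}$$

### E. Topological classification

Consider first the region outside the window. For $\gamma_\infty>\gamma_+$, Eq. (31) excludes $r_h\to0$ at bounded $T$ and $\mu$. For $\gamma_\infty<\min(\gamma_-,\gamma_+)$, Eqs. (27) and (28) exclude it when $T$ also stays away from zero. By Sec. IV B, $W$ is constant on the whole half-plane $T>0$. It equals its neutral value, $W=0$.

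Moreover, there is no BH near $T=\mu=0$. For $\gamma_\infty>\gamma_+$ this follows from (31), since $\phi_*\to-\infty$ at bounded $\mu$ forces $T\to\infty$. For $\gamma_\infty<\gamma_-$ it follows from (15) and (16), whose scales $r_*\sqrt{V_*}$ and $r_*/\sqrt{Z_*}$ have positive lower bounds.

Inside the window, Eqs. (27) and (29) exclude $r_h\to0$ provided that $\mu$ stays away from zero. Hence $W$ is constant on the quadrant $T,\mu>0$. We evaluate it at a fixed $\bar\mu>0$ and a large $\bar T$.

By fact 2, a large $r_h$ requires a very negative $\phi_*$. Equations (15) and (16) then provide a radius $r_1$ such that all BHs with $\mu\le\bar\mu$ and $r_h\ge r_1$ are thermal and have $T\asymp r_h$.

The BHs with $\mu=\bar\mu$ and $r_h\le r_1$ have bounded temperature. Indeed, $\phi_*$ is bounded above by (29). It is bounded below because otherwise the BHs would be thermal with $r_h\asymp r_*\to\infty$. Then $C\le K$, and $T=C/(4\pi r_h^n)$ is bounded, using (27) when $r_h\to0$.

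For large $\bar T$, we may therefore compute $W(\bar T,\bar\mu)$ on the open set $r_h>r_1$. The solutions in this set with $T=\bar T$ and $0\le\mu\le\bar\mu$ are compact by Sec. IV B, since none has $r_h=r_1$. We can thus lower $\mu$ to zero without changing the degree on this set.

At $\mu=0$, the set $r_h>r_1$ consists of a half-line extending to $\phi_h=-\infty$ and possibly some bounded intervals. At every finite endpoint $T<\bar T$. The bounded intervals contribute zero. The half-line, on which $T\to\infty$, contributes $+1$. This proves (24).

Inside the window, at fixed $\mu\neq0$, we have found that $T\to0$ as $r_h\to0$ and $T\to\infty$ as $r_h\to\infty$. These are the conditions that define $W^{1+}$. Since the degree is nonzero, **a BH exists at every $T>0$ and every $\mu\ne0$**, although none exists at $\mu=0$ below a minimum temperature. By (27) and (29), the additional charge enters through the infrared end of the parameter space.

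As an example, take five-dimensional IHQCD, with $\lambda=e^{\sqrt{3/8}\,\phi}$ and $V\sim\lambda^{4/3}(\ln\lambda)^P$, $P>0$. Its spectrum is discrete [5], and $\delta_\infty^2=2/3$. For $Z\sim\lambda^s$, the window is

$$-\frac43<s<\frac83.\tag{32}$$

The minimally coupled Maxwell field, $Z=1$, lies inside it.

## V. Conclusion

We have determined the topological charge of planar black holes in backreacted models of the IHQCD type, counting only solutions of the field equations.

At zero chemical potential, the class $W^{0-}$ found in the soft-wall model [10] is equivalent to a discrete tensor spectrum, for every potential satisfying (H1) and (H2). It is not equivalent to the area law. The model (22) has this class and no string tension, while the linear-dilaton model has a tension and a different class.

At finite chemical potential, the soft-wall conclusion that the confinement scale alone fixes the class does not survive backreaction. Under (H1)–(H4), the total charge is given by (24). Outside the window (2) it vanishes everywhere, and a neighborhood of $T=\mu=0$ contains no black hole. Inside the window the class is $W^{1+}$ for every $\mu\neq0$, and black holes exist down to zero temperature. A model that should have no deconfined solution at small $T$ and $\mu$ must therefore have its gauge coupling outside this window.

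We have not treated the edges $\gamma_\infty=\gamma_\pm$, flows driven by a relevant operator, or top-down models with several scalars. The degree also does not decide which solution has the lowest grand potential, or whether it is dynamically stable. It would be interesting to know whether the cold black holes of the window dominate over the confined phase at arbitrarily small $\mu$.

## Appendix A: The vacuum and the outer region

**The vacuum.** Setting $j=k=0$ in (10) gives

$$p_0p_0'=-(n\delta-p_0)N_0(p_0).\tag{A1}$$

Start at $\phi=\ell$ with $p_0=n\delta(\ell)$ and integrate toward smaller $\phi$. The solution stays between the extreme values of $n\delta$ on $[\phi,\ell]$. A subsequence converges as $\ell\to\infty$ to a solution with

$$n\inf_{\phi'\ge\phi}\delta(\phi')\le p_0(\phi)\le n\sup_{\phi'\ge\phi}\delta(\phi').$$

Its uniqueness is shown below.

By (H1), $\delta\to0$ as $\phi\to-\infty$, and so $p_0\to0$. The ratio $s=p_0/\delta$ obeys $\dot s=(n-s)N_0+sp_0\delta'/\delta$. Therefore $s\to n$, and (A1) gives $p_0'\to0$. Since $d(1/\delta)/du=s\delta'/\delta$ is bounded, we also have

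$$\frac1{p_0}\le K(1+|u_0|)\qquad(\phi\le0).\tag{A2}$$

Fix $\phi_0<-1$ such that $\delta$, $p_0$ and $|p_0'|$ are sufficiently small for $\phi\le\phi_0+1$.

**Openness of $\mathcal D$.** Suppose that a solution enters the open set where $\phi<\phi_0$ and $|p|,j,k<\varepsilon'$, with $\varepsilon'$ small. Let $t$ be the distance in $u$ from that point. While $|p|$ is small and $\phi\le\phi_0+1$, Eq. (10) gives

$$j+k\le K\varepsilon'e^{-t},\qquad -K\varepsilon'e^{-t}\le p\le n\sup_{\phi\le\phi_0+1}\delta+K\varepsilon'.$$

Thus $\phi$ can increase by at most $K\varepsilon'$, and these conditions persist for all $t$. A finite limit of $\phi$ is impossible, since it would give $p\to n\delta>0$. Hence $\phi\to-\infty$ and $p\to0$, and the solution is a BH.

Every BH enters this set, so $\mathcal D$ is open. The functions $f$, $\sigma$ and $A_t$ converge at the boundary, locally uniformly in the horizon data.

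**Fact 1.** By (9), $r^{n+1}\dot f=\sigma(C+2B)$ is nondecreasing. Integrating outward gives $\dot f\le(n+1)(1-f)$, so $j\le K\varepsilon$ for $u\ge u_*$. For small $\varepsilon$, Eq. (12) then implies $m/2\le N_0(p)\le N\le K$.

Since $|\dot k/k|\le K$, we have

$$k(u)\le K\int_u^{u+1}k\,du'\le K\frac{B(u+1)}{M(u)}\le Kj(u+1).$$

Therefore $k\le K\varepsilon$ and $\int_{u_*}^\infty(j+k)\,du\le K\varepsilon$. Equation (8) now gives $y\asymp1$ and $q<1$, and (7) gives the estimates for $\sigma$ and $M$.

**The region near the boundary.** Let $u_1$ be the first point with $u\ge u_*$ and $\phi\le\phi_0$, and set $t=u-u_1$. Since $\dot\phi\le Kj$, we have $\phi\le\phi_0+1$ for all $t\ge0$. There $k\asymp\rho^2r^{-2n}$, so $k\le Ke^{-2nt}$, and (10) gives $j\le Ke^{-mt/2}$.

The difference $\xi=p-p_0(\phi)$ satisfies

$$\dot\xi=-\Big[N_0(p)+\frac{(n\delta-p_0)(p+p_0)}{2n}-p_0'\Big]\xi+(n\delta-p)j+\eta k.$$

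By the choice of $\phi_0$ the bracket is at least $m/4$, so $|\xi|\le Ke^{-mt/4}$. For $\vartheta=u_0(\phi)-t$, Eq. (A2) then gives

$$|\dot\vartheta|=\frac{|\xi|}{p_0}\le Ke^{-mt/4}(1+t)\sqrt{1+\vartheta^2}.$$

The total variation of $\operatorname{arsinh}\vartheta$ is therefore bounded. In particular $u-u_0(\phi)$ converges, locally uniformly in the horizon data. This justifies the normalization of Sec. II B and the continuity of $r_h$ and $\Psi$.

With that normalization $\vartheta(\infty)=u_1$, so

$$\big|\operatorname{arsinh}u_1-\operatorname{arsinh}u_0(\phi(u_1))\big|\le K.\tag{A3}$$

If $\phi_*\le\phi_0$, then $u_1=u_*$, and (A3) proves fact 3. If $\phi_*\ge-R$, then $\phi(u_1)$ is bounded and so is $\vartheta$. This proves fact 2 for $u\ge u_1$.

**The remaining region.** Define $\zeta=\ln[N_0(p_0)/N_0(p)]$. Equations (10) and (A1) give

$$\dot\zeta=-\frac pn\,\xi+\frac p{nN_0(p)}\big[(n\delta-p)j+\eta k\big].\tag{A4}$$

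Consider any interval on which $p\ge K^{-1}$ and $N_0(p)\ge m/2$. There $\zeta$ is bounded and has the sign of $\xi$. Integrating $d|\zeta|/du$ gives

$$\int|p-p_0|\,du\le K+K\int(j+k)\,du.\tag{A5}$$

On $[u_*,u_1]$ we have $\delta\ge\underline\delta\equiv\inf_{\phi\ge\phi_0}\delta>0$. For small $\varepsilon$, Eq. (10) gives $\dot p\ge nm\underline\delta/8$ whenever $p\le n\underline\delta/2$. After a bounded interval, $p\ge n\underline\delta/2$ and (A5) applies. Since $\frac d{du}(u-u_0)=-\xi/p_0$, the function $u-u_0(\phi)$ changes by a bounded amount on $[u_*,u_1]$. This completes the proof of fact 2.

Finally, take a second solution of (A1) with $K^{-1}\le p\le n\bar\delta$ for large $\phi$. By (A4), $|\zeta|$ is nonincreasing in $u$, and by (A5) it is integrable at $u=-\infty$. Hence $\zeta=0$, and the vacuum is unique among such solutions.

## Appendix B: Bounds on the running of the dilaton

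Here we assume that $\eta>0$ everywhere and $\eta_\infty>0$. Equations (8) and (10) give

$$y\dot p=\eta q+(1-q)\Big(\delta-\frac pn\Big).\tag{B1}$$

**Lower bound on $p$.** At the horizon the left side vanishes, so $p_h\ge n\delta(\phi_h)$. Wherever $0\le p<n\delta$, one has $N>0$, hence $q<1$ and $\dot p>0$. It follows that $\phi$ decreases outward and

$$p\ge n\inf_{\phi'\ge\phi}\delta(\phi').$$

This gives the lower bound in (30).

**Bound on $q$.** While $q\ge2$, Eq. (11) gives $\dot y\le-1/n$. By (12), this cannot last for an interval longer than $1/m$. Since $\dot q\ge-2nq$, every BH satisfies $q\le2e^{2n/m}$.

**Upper bound on $p$.** For $p>n\delta$, Eq. (B1) shows that $y\dot p$ has the sign of $q-Q$, where

$$Q(p,\phi)=\frac{p/n-\delta}{\eta+p/n-\delta}$$

is increasing in $p$. Suppose that there are constants $p_1<p_2$, $q_1>0$ and $c>0$ such that, for all $\phi\ge\phi_a$,

$$p_1>n\delta,\qquad\eta-\frac{2n}{p_1}\ge c,\qquad Q(p_1,\phi)<q_1<Q(p_2,\phi).\tag{B2}$$

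Assume that $p\ge p_2$ somewhere in this region. At the first such point, which may be the horizon, $y\dot p\ge0$ and so $q>q_1$. From there on, the conditions $p>p_1$ and $q>q_1$ persist while $\phi\ge\phi_a$. Indeed, $\dot p>0$ at $p=p_1$, and (11) gives

$$-\frac{d\ln q}{d\phi}=\eta-\frac{2n}p\ge c.\tag{B3}$$

We use this twice. First, let $\phi_*\ge-R$ and $\phi_a=-R$. Because $\eta$ is bounded above and away from zero in this region, (B2) holds with a large $p_1>\sqrt{2n(n+1)}$, a $q_1$ close to $1$, and a larger $p_2$. Fact 1 gives $p<p_1$ for $u\ge u_*$, so $p$ never reaches $p_2$. Evaluating (B1) at the horizon then gives $1-q_h\ge K^{-1}$.

Second, take any $p_2>p_1>\max(n\delta_\infty,2n/\eta_\infty)$. Then (B2) holds for large $\phi_a$. If $p\ge p_2$ at some $\phi>\phi_a$, Eq. (B3) gives $q\ge q_1e^{c(\phi-\phi_a)}$ when the solution reaches $\phi_a$. The bound on $q$ therefore limits $\phi-\phi_a$, independently of the BH. This proves the upper bound in (30).
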